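\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nodes}{\mathcal{V}}
\newcommand{\Hb}{\bar{H}}
\newcommand{\Ib}{\bar{I}}

\begin{document}

\title{Secret-key and secret-message capacity of\\ arbitrary erasure networks with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

We study information theoretic secrecy over an arbitrary directed network of erasure channels with public state feedback, in which only the source generates randomness. We characterize the secret key capacity of every such network by a linear program of polynomial size, both when one unknown channel is eavesdropped and when all channels are. For secret messages we prove that no such characterization exists: even with one eavesdropped channel, it is undecidable whether the capacity reaches a given rate. We nevertheless determine this capacity to within $0.091$ packets per time slot on every network, and in closed form on every network of identical channels. For any fixed number of eavesdropped channels larger than one, both capacities are undecidable.

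\section{Introduction}

A source is connected to a destination by a directed network with $N$ edges. Every edge is a packet erasure channel whose receiver publicly acknowledges what it gets. A passive eavesdropper, Eve, listens to $V$ edges of her choice through her own erasure channels, and hears all acknowledgments. The source has private randomness and the other nodes have none. We ask at what rate the source can agree on a key with the destination, and at what rate it can send a message, under strong secrecy.

The question matters for two reasons. First, erasures and acknowledgments are present in most packet networks, and they yield secrecy where secure network coding alone yields none. Second, the topologies solved so far have all been solved by a linear program (LP). This suggests that there may be one LP for all networks, a secure counterpart of the max-flow LP.

Our main contribution is to settle whether there is. For secret keys there is, when $V=1$ and when $V=N$. For secret messages there is not, already when $V=1$. Previously, the capacity was known for one channel \cite{czap11}, for parallel channels, the V-network and the triangle \cite{triangle,three}, and for line networks with $V=1$ or $V=N$. The last result, by Papadopoulos, Czap and Fragouli \cite{line}, is our starting point. For general topologies, \cite{czap15} gives bounds that meet in special cases. The work in \cite{lp} gives suboptimal LPs for the model we use and states its capacity as an open problem. For error-free networks, \cite{caiyeung} solves the case of equal capacities. For unequal capacities, \cite{cui} gives achievable rates and proves NP-hardness when $V$ is part of the input. Other hardness results rely on randomness at relays \cite{huang} or on general families of wiretap sets \cite{changrant}. General network coding is undecidable \cite{li,ky}, but those constructions have many sources and destinations.

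Our schemes combine the two ways of using an edge that were identified in \cite{line} with random linear network coding, and with an auxiliary flow network of the kind used in \cite{cui}. The outer bound for keys rests on the fact that one number per edge serves for all cuts and all positions of Eve. Messages obey one more inequality, because a message, unlike a key, is fixed before the erasures occur. We show that this inequality can force a relay to cancel interference exactly. This lets us encode the recognition of almost entropic vectors, which Yashfe \cite{yashfe} proved undecidable.

As a side result, we obtain the secrecy capacity of every error-free network with unequal capacities, one wiretapped edge and randomness at the source only: the key cancellation strategy of \cite{cui} is optimal there.

Two observations follow. First, the two cases solved for the line in \cite{line} extend to all networks for keys, whereas no other fixed $V$ does. Second, for $V=1$ the difficulty of messages comes from the erasures. The problem is an LP if Eve hears each edge either perfectly or not at all, and two further edges make it undecidable.

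Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. Section~\ref{sec:block} develops a building block, which Section~\ref{sec:ach} uses to achieve the LPs. Section~\ref{sec:und} constructs the networks for undecidability. The converse proofs are in the Appendices.

\section{System model and Notation}\label{sec:model}

The network is a directed multigraph $(\Nodes,\E)$ with $N=|\E|$, source $s$ and destination $t$. Cycles are allowed. In time slot $i$, the tail $u_e$ of edge $e$ sends a packet $X_{ei}\in\mathbb{F}_q^{L_e}$. The head receives $Y_{ei}$, which is an erasure with probability $\delta_e<1$ and is $X_{ei}$ otherwise. Eve's output $Z_{ei}$ is defined likewise with probability $\delta_{eE}$. All erasures are independent. The vector $S_i$ records which heads received their packets in slot $i$, and becomes known to everyone after that slot. In \cite{line,lp} all $L_e$ are equal. Logarithms are to base $q$.

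Packets of the source are functions of $S^{i-1}$, of its unlimited private randomness $\Theta$, and of the message if there is one. Packets of any other node are functions of $S^{i-1}$ and of what the node has received. For a code of length $n$ and $A\subseteq\E$, we write $Y_A$ and $Z_A$ for all $n$ outputs of the edges in $A$.

\begin{defn}
A secret key rate $R$ is achievable if for every $\epsilon>0$ and all large $n$ there is a code with the following properties. The source computes $K\in\mathcal{K}$ from $(\Theta,S^n)$, where $\log|\mathcal{K}|\ge n(R-\epsilon)$. The destination recovers $K$ from its packets and $S^n$ with error probability below $\epsilon$. Finally,
\begin{equation}
\log|\mathcal{K}|-H(K\mid Z_A,S^n)<\epsilon\qquad\text{for all }A\subseteq\E\text{ with }|A|=V.\label{eq:sec}
\end{equation}
A secret message rate is defined in the same way, with $K$ replaced by a uniform message $W$ that is given to the source at the start. The suprema of these rates are $C_{SK}$ and $C_{SM}$.
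\end{defn}

We call the left side of (\ref{eq:sec}) the \emph{leakage}. A message can serve as a key, so $C_{SM}\le C_{SK}$. Following \cite{line}, we speak of One-Eve ($V=1$), All-Eves ($V=N$) and V-Eves networks.

A \emph{cut} is a set $\U\subset\Nodes$ with $s\in\U$ and $t\notin\U$. The set of edges leaving it is $\partial\U$. For each edge let
\[
c_e=L_e(1-\delta_e),\qquad
\lambda_e=\frac{1-\delta_{eE}}{1-\delta_e\delta_{eE}},\qquad
\gamma_e=1-\lambda_e,\qquad
\rho_e=\frac{\delta_e(1-\delta_{eE})}{1-\delta_e}.
\]

\section{Main Results}\label{sec:main}

\subsection{Secret keys in One-Eve and All-Eves networks}

\begin{thm}\label{thm:key}
For $V=1$ and for $V=N$, the secret key capacity of every network is the value of the following LP:
\[
\begin{array}{rl}
\max & R\\
\text{s.t. }\forall e\in\E: & y_e=m_e+k_e\le c_e,\qquad x_e=y_e+\rho_ek_e,\qquad m_e,k_e\ge0,\\[2pt]
\forall\text{ cuts }\U,\ \forall A\subseteq\E,\ |A|=V: & R\le\varphi(\U,A),
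\end{array}
\]
where
\[
\varphi(\U,A)=\sum_{e\in\partial\U\setminus A}y_e+\sum_{e\in\partial\U\cap A}\gamma_ex_e-\sum_{e\in A:\ u_e\notin\U}\lambda_ex_e .
\]
\end{thm}

We call this the \emph{key LP}. Its variables are explained in Section~\ref{sec:block}. It has an equivalent form of polynomial size. Given $A$, assign capacity $y_e$ to each $e\notin A$ and capacity $\gamma_ex_e$ to each $e\in A$. For each $e\in A$, add an edge of capacity $\lambda_ex_e$ from $u_e$ to $t$. With $z_A=\sum_{e\in A}\lambda_ex_e$, the cut $\U$ now has capacity $\varphi(\U,A)+z_A$. The constraints for $A$ therefore say that this network carries a flow of value $R+z_A$. We need $N$ such flows for $V=1$, and one for $V=N$.

\subsection{Secret messages in One-Eve networks}

\begin{thm}\label{thm:und1}
Fix $q$ and a common packet length $L$, and let $V=1$. No algorithm decides, given an acyclic network with rational erasure probabilities and a rational $R$, whether $C_{SM}\ge R$. This holds even if all but two edges have $\delta_{eE}\in\{0,1\}$.
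\end{thm}

In particular, no algorithm turns a network into an LP with rational coefficients, of any size, whose value is $C_{SM}$. An LP does come close. The \emph{message LP} is the key LP with the additional constraints
\begin{equation}
R\le\sum_{e\in\partial\U}m_e\qquad\text{for all cuts }\U,\label{eq:rel}
\end{equation}
which amount to one more flow. Let $R_M$ be its value.

\begin{thm}\label{thm:gap}
For $V=1$ and every network,
\[
R_M\le C_{SM}\le C_{SK}\le R_M+\max_e\gamma_e\rho_ec_e\le R_M+0.091\max_eL_e .
\]
In particular, $C_{SM}=C_{SK}=R_M$ if every edge has $\delta_e=0$ or $\delta_{eE}\in\{0,1\}$.
\end{thm}

For identical channels, the setting of \cite{czap15}, we close the gap. Let $h\ge1$ be the minimum of $|\partial\U|$ over all cuts. Call an edge \emph{critical} if it leaves some cut that attains this minimum. Let $h^*\ge h$ be the minimum of $|\partial\U|$ over the cuts that exclude the tail of some critical edge.

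\begin{thm}\label{thm:ident}
Let $V=1$ and let all edges have the same $L,\delta,\delta_E$. Then, for every topology,
\[
C_{SM}=c\,\min\left\{h-\frac{\lambda h}{h+\gamma\rho},\ \ h-\lambda+\gamma(h^*-h)\right\}.
\]
The second term is omitted if all critical edges leave $s$.
\end{thm}

\subsection{V-Eves networks}

\begin{thm}\label{thm:und2}
Fix $q$, a common packet length $L$, and any $V\ge2$. For the inputs of Theorem~\ref{thm:und1}, both $C_{SK}\ge R$ and $C_{SM}\ge R$ are undecidable, even if all edges have $\delta_{eE}\in\{0,1\}$.
\end{thm}

Theorems~\ref{thm:und1} and \ref{thm:und2} concern exact comparison, and do not exclude approximation to arbitrary precision. We leave that question open, as well as the secret message capacity of general All-Eves networks.

\section{Procedures in stages: a building block for arbitrary networks}\label{sec:block}

\subsection{Two ways to use an edge}

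Suppose that an edge must deliver a prescribed number of packets. In \emph{ARQ mode} it repeats each packet until the packet is acknowledged. In \emph{fresh mode} it sends a new packet in every slot until enough packets are acknowledged. Fresh mode plays the role of the MDS expansion of \cite{line}. Under ARQ, Eve misses a given packet with probability $\sum_{j\ge0}(\delta\delta_E)^j(1-\delta)\delta_E=\gamma$. In fresh mode a delivery takes $1/(1-\delta)$ packets on average. This gives the following expected numbers of distinct packets per delivered packet.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Received by the head or by Eve & Received by Eve\\
\hline
ARQ & $1$ & $\lambda$\\
Fresh & $1+\rho$ & $\lambda(1+\rho)$\\
\hline
\end{tabular}
\end{center}
In the LPs, $m_e$ and $k_e$ are the rates delivered in ARQ mode and in fresh mode. Thus the head receives rate $y_e$, the head and Eve together receive $x_e$, and Eve receives $\lambda_ex_e$.

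\subsection{From entropies to codes}

A \emph{procedure of length $n$} consists of finitely many stages. In each stage, each edge delivers a prescribed number of packets in one of the two modes, with no time limit. Edge $e$ delivers at most $nc_e$ symbols in total. A node may use the packets and acknowledgments of earlier stages, the past acknowledgments of the edge on which it is sending, and public randomness. The source may also use its private data.

Let $\Omega$ consist of the public randomness and all erasure events, including Eve's on every edge. Let $Y$ be everything that the destination receives. The source can compute $Y$, since the other nodes have no private randomness. A \emph{view} is a function of a run of the procedure that includes $\Omega$, for example $(Z_A,\Omega)$.

A procedure is \emph{steerable at rate $R$} if the destination can compute a uniform vector $M$ of at least $nR$ symbols with the following property. Given any target value in advance, the source can act so that $M$ equals the target, and a uniform target leaves the distribution of the run unchanged. We do not require $M$ to be secret.

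\begin{lem}\label{lem:amp}
Suppose that a procedure of length $n$ has $H(Y\mid\mathcal{Z})\ge nR$ for each of finitely many views $\mathcal{Z}$, and let $0<R'<R$. Then there are procedures with a fixed number of stages, whose lengths $n'$ run through the large multiples of a fixed integer, with the following properties. Each is distributed as a collection of independent runs of the given procedure. It yields without error a key of at least $n'R'$ symbols. The leakage to each view, taken over all the runs, tends to $0$. If the given procedure is steerable at rate $R$, the same holds for a message.
\end{lem}

\begin{IEEEproof}
Fix $R'<R''<R$. A \emph{block} consists of $\nu$ parallel runs. Its key is a public random linear hash of its $Y$'s to $\kappa=\lfloor\nu nR''\rfloor$ symbols. By the leftover hash lemma \cite{bbcm,hill}, the variational distance of this key from a uniform one, independent of the view and the hash, is at most
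\[
\Pr\Big\{\sum_{i=1}^{\nu}-\log P(Y_i\mid\mathcal{Z}_i)<\kappa+\Delta\Big\}+q^{-\Delta/2}
\]
for any $\Delta>0$. Take $\Delta=\nu n(R-R'')/2$. The summands are i.i.d.\ and nonnegative, so by the Chernoff bound this distance is exponentially small in $\nu$. Since $\kappa=O(\nu)$, the leakage $\eta_\nu$ tends to $0$.

For a message $W=(W_1,\dots,W_J)$ with $W_j\in\mathbb{F}_q^{\kappa}$, we chain keys as in \cite{ahlcai}. Run blocks $0,\dots,J$ one after another, and let $K_j$ be the key of block $j$. For $j\ge1$, steer block $j$ to the target $W_j+K_{j-1}$, padded with uniform symbols. The destination recovers $W_j$ by subtraction. Each target is uniform and independent of the earlier blocks, so the blocks are independent and have their usual distribution.

The sum $W_j+K_{j-1}$ and the messages $W_{j+1},\dots,W_J$ are functions of blocks other than $j-1$. Conditioning on all those blocks gives
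\[
H(W_j\mid\text{views of all blocks},W_{j+1},\dots,W_J)\ge H(K_{j-1}\mid\text{view of block }j-1)\ge\kappa-\eta_\nu .
\]
The leakage of $W$ is thus at most $J\eta_\nu$. Choose $J$ with $R''J/(J+1)>R'$.
\end{IEEEproof}

\begin{lem}\label{lem:sched}
Consider procedures with a fixed number $T$ of stages, whose lengths $n$ run through the large multiples of a fixed integer. Suppose that they yield without error a key (a message) of at least $nR$ symbols, with leakage tending to $0$ for every view $(Z_A,\Omega)$, $|A|=V$. Then $R$ is an achievable secret key (message) rate.
\end{lem}

\begin{IEEEproof}
Run $J$ independent copies over $J+T-1$ periods of $\lceil(1+\eta)n\rceil$ slots. In period $i$, each edge performs stage $\tau$ of copy $i-\tau+1$, for all $\tau$. Edge $e$ must deliver at most $n(1-\delta_e)$ packets per period, so the probability that some edge runs out of time tends to $0$. If this happens, everyone sees it and stops. The source can then still define its key by simulating the missing acknowledgments.

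Eve sees part of what she would see without the time limit, together with independent erasures in idle slots. Her leakage is therefore at most $J$ times that of one copy. By averaging, some fixed value of the public randomness makes the sum of the error probability and all leakages tend to $0$. Take $J$ large and $\eta$ small, and reach the remaining code lengths by idling.
\end{IEEEproof}

\section{One-Eve and All-Eves networks}\label{sec:ach}

This section proves the direct parts of Theorems~\ref{thm:key}, \ref{thm:gap} and \ref{thm:ident}. The converses are in Appendix A.

\subsection{The scheme}

Fix a feasible point of the key LP with $R>0$, for any $V$, and an integer $J>|\Nodes|$. The procedure has $J$ rounds. A round starts with one fresh stage, in which edge $e$ delivers $\lfloor nk_e/(JL_e)\rfloor$ packets. It continues with $J$ ARQ stages, in each of which $e$ delivers $\lfloor nm_e/(J^2L_e)\rfloor$ packets.

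The distinct packets of the source are independent and uniform. Every distinct packet of another node is an independent uniform public matrix times the vector of all symbols that the node received in earlier stages. Once the erasures and matrices are fixed, all packets are linear in those of the source.

We bound ranks by the random coding argument of \cite{acly}. Fix the erasures in $T$ such stages. Consider an observer who sees all packets received by $t$, and possibly a fixed set of other packets. A \emph{chain} is a sequence of cuts $\U_1\subseteq\dots\subseteq\U_{T+1}$. A packet sent in stage $\tau$ \emph{counts} for the chain if its sender is in $\U_\tau$ and it is either observed or received by a node outside $\U_{\tau+1}$. The \emph{weight} of the chain is the total length of the distinct packets that count.

\begin{lem}\label{lem:rank}
Let $\omega$ be the least weight of a chain. The rank of the map from the packets of the source to the observed packets satisfies $\mathbb{E}\,q^{-\mathrm{rank}}\le(T+2)^{|\Nodes|}q^{-\omega}$.
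\end{lem}

\begin{IEEEproof}
The left side is the probability that all observed packets are zero. Let $\U_\tau$ consist of $s$ and the nodes that received a nonzero packet before stage $\tau$. If the observation is zero, these sets form a chain, and every packet that counts for it is zero. Given the past, the distinct packets sent in stage $\tau$ by nodes of $\U_\tau$ are independent and uniform. So a given chain occurs together with a zero observation with probability at most $q^{-\omega}$. There are at most $(T+2)^{|\Nodes|}$ chains.
\end{IEEEproof}

\subsection{Achieving the key LP}

Let the observer see $Y$ and $Z_A$. In one round, the distinct packets of edge $e$ that reach the head, the head or Eve, and Eve have total lengths $ny_e/J$, $nx_e/J$ and $n\lambda_ex_e/J$. These hold up to errors of expected absolute value $O(\sqrt n)$.

A chain grows at most $|\Nodes|$ times. Hence there are at least $J-|\Nodes|$ rounds in which $\U_\tau=\U_{\tau+1}$ for every stage $\tau$. If the cut in such a round is $\U$, the round contributes, up to the errors above, a weight of
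\[
\frac nJ\Big(\sum_{e\in\partial\U\setminus A}y_e+\sum_{e\in\partial\U\cap A}x_e+\sum_{e\in A\setminus\partial\U:\ u_e\in\U}\lambda_ex_e\Big)=\frac nJ\big(\varphi(\U,A)+z_A\big)\ge\frac nJ(R+z_A).
\]
The entropy $H(Y,Z_A\mid\Omega)$ is the expected rank. By Lemma~\ref{lem:rank} and Jensen's inequality it is at least $\mathbb{E}\,\omega-O(1)$. Also $H(Z_A\mid\Omega)\le nz_A$. Therefore
\begin{equation}
H(Y\mid Z_A,\Omega)\ge nR-n\frac{|\Nodes|}{J}(R+z_A)-O(\sqrt n).\label{eq:equiv}
\end{equation}
Take $J$ and then $n$ large. Lemmas~\ref{lem:amp} and \ref{lem:sched} give $C_{SK}\ge R$.

\subsection{Achieving the message LP}

Assume (\ref{eq:rel}) as well. Let $\zeta_j$ collect the packets of the source in the ARQ stages of round $j$. In these stages $t$ receives $G_j\zeta_j+o_j$. The matrix $G_j$ does not depend on the erasures, because ARQ delivers every packet. The offset $o_j$ is known to the source before these stages begin.

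Apply Lemma~\ref{lem:rank} to these $J$ stages alone, with all earlier packets set to zero. By (\ref{eq:rel}), every chain has weight at least $(J-|\Nodes|)nR/J^2-O(1)$. By Markov's inequality, with probability tending to $1$,
\[
\mathrm{rank}\,G_j\ge(J-|\Nodes|)nR/J^2-\sqrt n\qquad\text{for all }j.
\]
Condition the public matrices on this event. Since $Y$ has $O(n)$ symbols, this costs $o(n)$ in (\ref{eq:equiv}).

Choose linear maps $\Pi_j$, with output dimension the integer part of this bound, such that $\Pi_jG_j$ is onto. Put $M_j=\Pi_j(G_j\zeta_j+o_j)$. Given a target for $M_j$, the source draws $\zeta_j$ uniformly from the solutions. If the targets are independent and uniform, then $\zeta_j$ is uniform and independent of the past. The procedure is thus steerable at a rate as close to $R$ as we wish, and Lemmas~\ref{lem:amp} and \ref{lem:sched} give $C_{SM}\ge R$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gap}, given Theorem~\ref{thm:key}]
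We have just shown $R_M\le C_{SM}$. In an optimal point of the key LP, replace each $(m_e,k_e)$ by $(y_e,0)$. Each $\varphi(\U,\{e\})$ decreases by at most $\gamma_e\rho_ec_e$. Its new value is at most $\sum_{g\in\partial\U}m_g$, so (\ref{eq:rel}) imposes nothing further. Hence $R_M\ge C_{SK}-\max_e\gamma_e\rho_ec_e$. Finally, with $v=\sqrt{\delta\delta_E}$,
\[
\frac{\gamma\rho c}{L}=\frac{\delta\delta_E(1-\delta)(1-\delta_E)}{1-\delta\delta_E}\le\frac{v^2(1-v)}{1+v}\le\frac{5\sqrt5-11}{2}<0.091 .
\]
\end{IEEEproof}

\subsection{Identical channels}

The rate claimed in Theorem~\ref{thm:ident} is $hc-\sigma$, where
\[
\sigma=\max\Big\{\frac{\lambda ch}{h+\gamma\rho},\ \lambda c-\gamma(h^*-h)c\Big\}\le\lambda c .
\]
We show that it is feasible in the message LP. Write $y(\U)=\sum_{e\in\partial\U}y_e$. Then $\varphi(\U,\{e\})$ is $y(\U)$ minus a \emph{loss}. The loss is $y_e-\gamma x_e$ if $e\in\partial\U$, it is $\lambda x_e$ if $u_e\notin\U$, and it is $0$ otherwise.

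If $h^*=h$ or $\gamma\rho=0$, then $\sigma=\lambda c$, and we take $(m_e,k_e)=(c,0)$ on all edges.

Otherwise, let $\U_0$ be the intersection of all minimum cuts, which is itself a minimum cut. Since $h^*>h$, the tail of every critical edge is in $\U_0$. Hence every minimum cut has the edge set $\partial\U_0$. Put $w=(\lambda c-\sigma)/\gamma$ and $k=w/\rho$. The definition of $\sigma$ gives $w\le(h^*-h)c$ and $hk\le\sigma$. Set
\[
(m_e,k_e)=\begin{cases}(c-k,\,k)&\text{if }e\in\partial\U_0,\\ (c,\,0)&\text{if both ends of $e$ are in }\U_0,\\ (\sigma/\lambda,\,0)&\text{if }u_e\notin\U_0.\end{cases}
\]
As $\gamma\rho=\delta\delta_E\lambda\le1$, every $y_e$ is at least $ch/(h+1)$. So $y(\U)\ge hc=y(\U_0)$ for all cuts, and (\ref{eq:rel}) follows from $hk\le\sigma$. By submodularity,
\begin{equation}
y(\U)\ge y(\U\cap\U_0)+y(\U\cup\U_0)-y(\U_0)\ge c\,|\partial(\U\cap\U_0)|.\label{eq:sub}
\end{equation}
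We now check $\varphi(\U,\{e\})\ge hc-\sigma$ for the three kinds of edges.
\begin{itemize}
\item If $u_e\notin\U_0$, the loss is at most $\sigma$.
\item If $e\in\partial\U_0$, then $x_e=c+w$. For $e\in\partial\U$ the loss is $\sigma$. For $u_e\notin\U$ it is $\sigma+w$, and (\ref{eq:sub}) gives $y(\U)\ge h^*c\ge hc+w$.
\item If both ends of $e$ are in $\U_0$, the loss is at most $c$. When it is nonzero, $\U\cap\U_0$ is a proper subset of $\U_0$, and (\ref{eq:sub}) gives $y(\U)\ge(h+1)c$.
\end{itemize}

\section{Networks whose capacity is undecidable}\label{sec:und}

A real function $f$ on the nonempty subsets of $[p]=\{1,\dots,p\}$ is \emph{entropic} if $f(I)=H(\xi_I)$ for some finite random variables $\xi_1,\dots,\xi_p$, where $\xi_I=(\xi_i)_{i\in I}$. It is \emph{almost entropic} if it is a limit of entropic functions. We use three known facts.
\begin{enumerate}
\item The almost entropic functions form a closed convex cone \cite{zy}.
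\item Every entropic $f$ is a limit of $f_k/k$, where $f_k$ is the entropy function of \emph{quasi-uniform} variables, meaning that each $\xi_I$ is uniform on its support \cite{chanyeung}.
\item No algorithm decides, given $p$ and an integer-valued $f$, whether $f$ is almost entropic \cite[Theorem 1]{yashfe}.
\end{enumerate}
From $f$ we build a network and a rate $R^*$ that is achievable exactly when $f$ is almost entropic. Encoding entropy functions in networks is an idea of Chan and Grant \cite{changrant}.

We may assume that $f$ is a polymatroid with all $f(\{i\})>0$, since other functions can be rejected and elements with $f(\{i\})=0$ can be deleted. Let $\pi$ range over the pairs $(i,I)$ with $i\in I\subseteq[p]$, and put $f_\pi=f(\{i\})$. Rescale $f$ so that $\sum_\pi f_\pi=1$, and let $r=f([p])\le1$.

In this section and in Appendix B, \emph{rates and entropies are measured in units of $L/14$ symbols}.

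\subsection{The construction}

A \emph{pipe} of rate $c\le14$ is an edge with $\delta=1-c/14$. It is \emph{hidden} if $\delta_E=1$ and \emph{exposed} if $\delta_E=0$. Pipes are hidden unless stated otherwise.

A \emph{signal} is the output of a pipe, and is \emph{held} by the head of that pipe. The head is a new node unless stated otherwise. The pipe of a \emph{source signal} leaves $s$. Any other signal has a list of \emph{parents}. Its pipe leaves a new node, whose only inputs are pipes of rate $14$ from the holders of the parents.

A \emph{test} $(\Lambda_j;r_j)$, $j\ge1$, is attached to a list $\Lambda_j$ of signals. It consists of $V$ exposed source signals of rate $r_j$, called \emph{shares}, and one signal $O_j$ of rate $r_j$ held by $t$. The parents of $O_j$ are $\Lambda_j$ and the shares. The test will force $\Lambda_j$ to have entropy at least $r_j$.

Both of our networks contain a source signal $B$, held by a node $b$, and the following \emph{checker}. We write $P_i=P_{\{i\}}$.
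\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Signal & Rate & Parents\\
\hline
$P$ & $r$ & (source signal)\\
$P_I$, for each nonempty $I\subseteq[p]$ & $f(I)$ & $P$\\
$B_\pi$, for each $\pi=(i,I)$ & $f_\pi$ & $B$\\
$C_\pi$ & $f_\pi$ & $B_\pi,\ P_i$\\
$D_\pi$ & $f_\pi$ & $C_\pi,\ P_I$\\
\hline
\end{tabular}
\end{center}
The checker also has the tests $((P_i)_{i\in I};f(I))$ for all $I$, and $((B_\pi,C_\pi);2f_\pi)$ for all $\pi$. Thus $B_\pi$ must be mixed with $P_i$, and the mixture can be undone only with $P_I$. Similar butterflies are used in \cite{kamath}. The remaining task is to force a code to undo the mixture.

\emph{Network I} ($V=1$). The signal $B$ has rate $8$. There are two more nodes, $a$ and $d$, and all $D_\pi$ are held by $a$. We add four edges.
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Edge $0$ & $s\to a$ & $\delta=\frac12$, $\delta_E=\frac12$, so $c_0=7$, $\lambda_0=\frac23$, $\rho_0=\frac12$\\[2pt]
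Edge $1$ & $b\to d$ & $\delta=\frac12$, $\delta_E=\frac23$, so $c_1=7$, $\lambda_1=\frac12$, $\rho_1=\frac13$\\[2pt]
Edge $2$ & $a\to d$ & pipe of rate $7$\\
$O_0$ & $d\to t$ & pipe of rate $r_0=11$\\
\hline
\end{tabular}
\end{center}
We also add an exposed signal $F$ of rate $4+r$, whose parents are $P$ and the data held by $a$, and the test $(F;4+r)$.

\emph{Network II} ($V\ge2$). The signal $B$ is exposed and has rate $1+r$. Each $D_\pi$ is exposed and has a test $(D_\pi;f_\pi)$. A signal $O_0$ of rate $r_0=r$, with parents $P$ and $B$, is held by $t$.

Both networks are acyclic and computable from $f$. In both, let $R^*=\sum_{j\ge0}r_j$, the total rate entering $t$. Theorems~\ref{thm:und1} and \ref{thm:und2} follow from fact 3 and the next statement.

\begin{thm}\label{thm:red}
If $f$ is almost entropic, then $C_{SM}\ge R^*$ in both networks. If $C_{SM}\ge R^*$ in Network I, or $C_{SK}\ge R^*$ in Network II, then $f$ is almost entropic.
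\end{thm}

We prove the first assertion here and the second in Appendix B.

\subsection{Operating the checker and the tests}

Fix $\epsilon>0$. Apply facts 1 and 2 to a slightly smaller multiple of $f$, and take independent copies. For arbitrarily large $n$, this gives quasi-uniform variables with $n(f(I)-\epsilon)\le H(\xi_I)\le nf(I)$ for all $I$. We take $n$ such that all packet counts below are integers.

In one run, the source draws $P=\xi_{[p]}$. We set $P_I=\xi_I$, written injectively as a vector of $nf(I)$ units. The $B_\pi$ will be uniform vectors of $nf_\pi$ units, independent of $(P,\Omega)$. We set $C_\pi=B_\pi+P_i$ and $D_\pi=C_\pi-P_i=B_\pi$. All pipes use ARQ. In both networks, each tested list $\Lambda_j$ will be uniform, given $\Omega$, on a fixed set of logarithmic size at least $n(r_j-\epsilon)$.

Suppose that Lemma~\ref{lem:amp} turns such runs into a procedure that sends a message $W_0$ over $O_0$ at rate $r_0-2\epsilon$. Suppose also that the leakage vanishes for any $V$ edges outside the tests, and for each view $(\Lambda_j,\Omega)$. We then use the tests as follows. Identify the range of $\Lambda_j$, taken over all runs, with a cyclic group, and let $W_j$ be a uniform message in this group. The source knows $\Lambda_j$. It sends shares that are uniform subject to having the sum $W_j-\Lambda_j$. Then $O_j$ can carry $W_j$.

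Let $W=(W_j)_{j\ge0}$. If Eve misses a share of every test, the shares that she sees are uniform and independent of $W$ and of the runs, so her leakage vanishes. Otherwise she taps exactly the shares of one test. Her leakage is then
\[
I(W;W_j-\Lambda_j\mid\Omega)\le H(\Lambda_j\mid\Omega)-H(\Lambda_j\mid W_0,\Omega)=I(W_0;\Lambda_j\mid\Omega),
\]
which vanishes too. Lemma~\ref{lem:sched} and $\epsilon\to0$ give $C_{SM}\ge R^*$. It remains to send $W_0$.

\subsection{Sending $W_0$ in Network I}

One run consists of the following steps. The vectors $\alpha,\beta,M_0,M_1$ are independent and uniform.
\begin{enumerate}
\item Edge $0$ delivers a vector $\alpha$ of $4n$ units in fresh mode, using independent uniform packets. It delivers a vector $M_0$ of $3n$ units by ARQ.
\item The source sends $B=(\beta,M_1)$, where each part has $4n$ units.
\item Edge $1$ delivers $M_1$ by ARQ. In fresh mode it delivers $3n$ units $G\beta$. Here each packet is a public random matrix times $\beta$. The matrix is uniform subject to its rows and the rows already delivered being linearly independent. Thus $G$ has full row rank.
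\item Node $b$ selects, as a function of $G$, coordinates of $\beta$ that total $n$ units and that together with $G\beta$ determine $\beta$. It sends them to $a$ through the checker, as the vectors $B_\pi$.
\item Node $a$ finds the unique $\beta^*$ that has these coordinates and satisfies $G\beta^*=0$. It sends $(\alpha+\beta^*,M_0)$ on edge $2$. We set $F=(\alpha,P)$.
\end{enumerate}
The vector $\beta-\beta^*$ is determined by $G\beta$. So the data of $d$ is equivalent to
\[
Y=(G\beta,M),\qquad\text{where }M=(\alpha+\beta,M_0,M_1).
\]
The source knows $\alpha$ before it chooses $\beta$. Hence the procedure, with destination $d$, is steerable at rate $11$.

We claim that each relevant view leaves entropy at least $11n-o(n)$ in $Y$. In these computations we may drop the constraint in step 3, since unconstrained matrices violate it with exponentially small probability. We also use that a uniform matrix has expected rank within $O(1)$ of its smaller dimension.
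\begin{itemize}
\item \emph{Eve on edge $1$.} The pair $(\alpha+\beta,M_0)$ is independent of everything on this edge and contributes $7n$. The vector $M_1$ contributes $4\gamma_1n=2n$. Up to $o(n)$, node $d$ and Eve together get $3(1+\rho_1)n=4n$ random combinations of $\beta$, and Eve gets $2n$. So $G\beta$ contributes $2n-o(n)$.
\item \emph{Eve on edge $0$.} Write $Y$ as $(\alpha+\beta,M_1,M_0,G\alpha)$. The first two parts are independent of everything on this edge and contribute $8n$. The vector $M_0$ contributes $3\gamma_0n=n$. Eve misses about $2n$ units of $\alpha$, and with probability tending to $1$ the matrix $G$ is injective on those coordinates. So $G\alpha$ contributes $2n-o(n)$.
\item \emph{The signal $F$ and the lists $\Lambda_j$.} Each is a function of $(\alpha,P,\Omega)$ or of $(\beta,P,\Omega)$. The vector $M$ is independent of each of these two triples.
\end{itemize}
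All other edges outside the tests are hidden. By Lemma~\ref{lem:amp}, node $d$ obtains $W_0$ at rate $11-2\epsilon$ with the required secrecy, and it forwards $W_0$ to $t$.

\subsection{Sending $W_0$ in Network II}

Let $B=(B_0,(B_\pi)_\pi)$ be uniform, where $B_0$ has $nr$ units, and let $O_0=P+B_0$. The source steers $O_0$ through $B_0$. Outside the tests, Eve sees only functions of $B$, and $H(O_0\mid B)\ge n(r-\epsilon)$. Every $\Lambda_j$ is independent of $O_0$, because $B_0$ is independent of $P$ and the $B_\pi$. Lemma~\ref{lem:amp} applies, which completes the first assertion of Theorem~\ref{thm:red}.

\section*{Appendix A}

Here we prove the converses of Theorems~\ref{thm:key} and \ref{thm:ident}.

Take a sequence of key codes or message codes with $n\to\infty$ and with vanishing error probability and leakage. Let $\Sigma$ denote all erasure events, including Eve's on every edge. Pass to a subsequence along which the rate tends to some $R$ and all the finitely many normalized entropies below converge. Write
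\[
\Hb(\,\cdot\mid\cdot\,)=\lim\tfrac1nH(\,\cdot\mid\cdot\,,\Sigma),
\]
and define $\Ib$ likewise. These limits obey the Shannon inequalities.

The part of $\Sigma$ that is not contained in $(Z_A,S^n)$ is independent of $(K,Z_A,S^n)$. Hence $\Hb(K)=\Hb(K\mid Z_A)=R$ whenever $|A|\le V$. Let $\U$ be a cut and $C=\partial\U$. By induction on time, what a node outside $\U$ sends or receives is a function of the outputs of $C$ and the acknowledgments so far. Fano's inequality gives $\Hb(K\mid Y_C)=0$, and therefore
\begin{equation}
R\le\Hb(Y_C\mid Z_A)\qquad\text{for }|A|\le V.\label{eq:cut}
\end{equation}

The next lemma extends the single-channel computations of \cite{czap11,line} to sets of edges. Order the channel uses $(i,e)$ by time, and within a slot by a fixed order of the edges. For any $C,A\subseteq\E$ let
\[
a_e(C,A)=\lim\frac1n\sum_{i=1}^nH\big(X_{ei}\mid\text{the parts of $Y_C$, $Z_A$ and $\Sigma$ that precede }(i,e)\big).
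\]
This number is at most $L_e$, and it does not increase when $C$ or $A$ grows. For message codes, define $a_e^W(C,A)$ by conditioning on $W$ as well.

\begin{lem}\label{lem:chain}
We have
\[
\Hb(Y_C,Z_A)=\sum_{e\in C\setminus A}(1-\delta_e)a_e(C,A)+\sum_{e\in A\setminus C}(1-\delta_{eE})a_e(C,A)+\sum_{e\in C\cap A}(1-\delta_e\delta_{eE})a_e(C,A).
\]
For message codes, the same formula with $a_e^W$ gives $\Hb(Y_C,Z_A\mid W)$.
\end{lem}

\begin{IEEEproof}
Apply the chain rule in the given order. The erasures at $(i,e)$ and later are independent of the tuple formed by $W$, $X_{ei}$ and all earlier outputs and erasures. They decide whether use $(i,e)$ reveals $X_{ei}$ or nothing, and the coefficients are the probabilities that it reveals $X_{ei}$.
\end{IEEEproof}

Since $a_e(\emptyset,\{e\})\ge a_e(\{e\},\{e\})$, the lemma gives
\begin{equation}
\Hb(Z_e)\ge\lambda_e\Hb(Y_e,Z_e),\qquad\Hb(Y_e\mid Z_e)\le\gamma_e\Hb(Y_e,Z_e).\label{eq:edge}
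\end{equation}
The following inequality holds for messages only.

\begin{lem}\label{lem:causal}
For message codes and any $C=\partial\U$, there are numbers $\theta_e\ge0$, $e\in C$, such that
\[
\sum_{e\in C}\theta_e=\Hb(Y_C\mid W)=\Hb(Y_C)-R\qquad\text{and}\qquad\Hb(Z_e\mid Y_C)\le\rho_e\theta_e\quad\text{for all }e\in C.
\]
\end{lem}

\begin{IEEEproof}
Let $\theta_e=(1-\delta_e)a_e^W(C,\emptyset)$. The first claim follows from Lemma~\ref{lem:chain} and $\Hb(W\mid Y_C)=0$. The latter also gives
\[
\Hb(Z_e\mid Y_C)=\Hb(Y_C,Z_e\mid W)-\Hb(Y_C\mid W).
\]
Expand both terms by Lemma~\ref{lem:chain}, and use $a_g^W(C,\{e\})\le a_g^W(C,\emptyset)$ for all $g\in C$. The difference is at most $\delta_e(1-\delta_{eE})a_e^W(C,\emptyset)=\rho_e\theta_e$.
\end{IEEEproof}

\begin{IEEEproof}[Converse of Theorem~\ref{thm:key}]
Any numbers $0\le x_e\le L_e(1-\delta_e\delta_{eE})=(1+\rho_e)c_e$ extend to a solution of the edge constraints. Indeed, take $y_e=\min\{x_e,c_e\}$, $k_e=(x_e-y_e)/\rho_e$ (or $k_e=0$ if $\rho_e=0$) and $m_e=y_e-k_e$. We choose $x$ so that the cut constraints hold. Let $C=\partial\U$.

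\emph{One-Eve.} Put $x_e=\Hb(Y_e,Z_e)$, so that $\Hb(Y_e)\le y_e$. We apply (\ref{eq:cut}) with $A=\{e\}$, together with (\ref{eq:edge}).
\begin{itemize}
\item If $e\in C$, then $R\le\sum_{g\in C\setminus\{e\}}y_g+\gamma_ex_e$.
\item If $u_e\notin\U$, then $Z_e$ is a function of $(Y_C,\Sigma)$. So $R\le\Hb(Y_C)-\Hb(Z_e)\le\sum_{g\in C}y_g-\lambda_ex_e$.
\item Otherwise, $R\le\Hb(Y_C)\le\sum_{g\in C}y_g$.
\end{itemize}
In each case the bound is $\varphi(\U,\{e\})$.

\emph{All-Eves.} Put $x_e=(1-\delta_e\delta_{eE})a_e(\emptyset,\E)$. By Lemma~\ref{lem:chain}, $\Hb(Z_\E)=\sum_e\lambda_ex_e$. We have $a_e(C,\E)\le a_e(\emptyset,\E)$ for all $e$, and $a_e(C,\E)=0$ if $u_e\notin\U$. Therefore
\[
\Hb(Y_C,Z_\E)\le\sum_{e\in C}x_e+\sum_{e\notin C:\ u_e\in\U}\lambda_ex_e .
\]
Subtracting $\Hb(Z_\E)$ and using (\ref{eq:cut}) gives $R\le\varphi(\U,\E)$.
\end{IEEEproof}

\begin{IEEEproof}[Converse of Theorem~\ref{thm:ident}]
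Let $x_e=\Hb(Y_e,Z_e)$. By the One-Eve bounds above, every critical edge satisfies
\begin{equation}
R\le(h-1)c+\gamma x_e.\label{eq:crit}
\end{equation}
Unless all critical edges leave $s$, some critical edge also satisfies $R\le h^*c-\lambda x_e$. Adding $\gamma$ times this inequality to $\lambda$ times (\ref{eq:crit}) gives $R\le c\,(h-\lambda+\gamma(h^*-h))$.

Next let $C$ be the edge set of a minimum cut. By Lemma~\ref{lem:causal}, some $e\in C$ has $\theta_e\le(hc-R)/h$. For this edge,
\[
R\le\Hb(Y_C)+\Hb(Z_e\mid Y_C)-\Hb(Z_e)\le hc+\frac{\rho(hc-R)}{h}-\lambda x_e .
\]
The same combination with (\ref{eq:crit}) gives $(hc-R)(1+\gamma\rho/h)\ge\lambda c$. This is the first term of the minimum.
\end{IEEEproof}

\section*{Appendix B}

Here we prove the second assertion of Theorem~\ref{thm:red}. We keep the notation of Appendix A, and the name of a signal now stands for all $n$ outputs of its pipe. Thus $\Hb$ of a signal is at most its rate, and Eve learns an exposed signal by tapping it. Assume that $R\ge R^*$.

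The rates of the signals $O_j$, $j\ge0$, sum to $R^*$. So (\ref{eq:cut}), for the cut $\Nodes\setminus\{t\}$, forces $R=R^*$ and
\begin{equation}
\Hb(O_j\mid Z_A)=r_j\qquad\text{for all }j\ge0\text{ and }|A|\le V.\label{eq:tight}
\end{equation}
Let $A$ be the set of shares of test $j$. Given these, $O_j$ is a function of $\Lambda_j$. Hence
\begin{equation}
\Hb(\Lambda_j)\ge r_j\qquad\text{for every test}.\label{eq:test}
\end{equation}

\begin{lem}\label{lem:check}
Suppose that some collection $Q$ of edge outputs satisfies
\[
\Ib(P;Q)=0,\qquad\Hb(B_\pi,D_\pi\mid Q)=0,\qquad\Hb(D_\pi)=f_\pi\qquad\text{for all }\pi.
\]
Then $f$ is almost entropic.
\end{lem}

\begin{IEEEproof}
Fix $\pi=(i,I)$. The hypotheses give $\Ib(B_\pi,D_\pi;P)=0$ and $\Hb(D_\pi\mid P)=f_\pi$. We draw three conclusions.
\begin{enumerate}
\item $D_\pi$ is a function of $(C_\pi,P)$. So $\Hb(C_\pi\mid P)\ge f_\pi\ge\Hb(C_\pi)$, that is, $\Ib(C_\pi;P)=0$.
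\item $D_\pi$ is a function of $(B_\pi,P)$. So $\Hb(B_\pi\mid D_\pi)=\Hb(B_\pi\mid D_\pi,P)=\Hb(B_\pi\mid P)-f_\pi\le0$.
\item By (\ref{eq:test}), $\Hb(B_\pi,C_\pi)\ge2f_\pi\ge\Hb(B_\pi,P_i)=\Hb(B_\pi,C_\pi,P_i)$. So $\Hb(P_i\mid B_\pi,C_\pi)=0$.
\end{enumerate}
The pair $(C_\pi,P_I)$ determines $D_\pi$, so conclusions 2 and 3 give $\Hb(P_i\mid C_\pi,P_I)=0$. Both $P_i$ and $P_I$ are functions of $P$, so conclusion 1 then gives $\Hb(P_i\mid P_I)=0$. This holds for all $i\in I$. Together with (\ref{eq:test}),
\[
f(I)\le\Hb\big((P_i)_{i\in I}\big)\le\Hb(P_I)\le f(I).
\]
Thus $f$ is the limit of the functions $I\mapsto\frac1nH((P_i)_{i\in I}\mid\Sigma)$. These are nonnegative combinations of entropic functions, so $f$ is almost entropic by fact 1.
\end{IEEEproof}

\textbf{For Network II,} take $Q=B$, and let Eve tap $B$ and $D_\pi$. Both $O_0$ and $D_\pi$ are functions of $(P,B)$. By (\ref{eq:tight}),
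\[
r\le\Hb(P\mid B,D_\pi)=\Hb(P)-\Ib(P;B)-\Hb(D_\pi\mid B).
\]
Since $\Hb(P)\le r$, the last two terms vanish. Moreover $B_\pi$ is a function of $B$, and $\Hb(D_\pi)=f_\pi$ by (\ref{eq:test}). Lemma~\ref{lem:check} applies.

\textbf{For Network I,} the codes are message codes. Let $\U=\Nodes\setminus\{a,d,t\}$ and
\[
Q=Y_{\partial\U}=\big(Y_0,\ Y_1,\ (D_\pi)_\pi,\ (O_j)_{j\ge1}\big).
\]
With $r_+=\sum_{j\ge1}r_j$ we have $R^*=11+r_+$. The rates of the edges in $\partial\U$ sum to $7+7+1+r_+=R^*+4$.

\emph{Step 1: the two outputs of edge $1$ together determine $B$.} The cut $\Nodes\setminus\{d,t\}$ is crossed by edges $1$ and $2$ and by the $O_j$, $j\ge1$. With Eve on edge $1$, (\ref{eq:cut}) and (\ref{eq:edge}) give
\[
11+r_+\le7+r_++\tfrac12\Hb(Y_1,Z_1).
\]
So $\Hb(Y_1,Z_1)\ge8\ge\Hb(B)$. The signal $B$ is the only input of $b$, so $(Y_1,Z_1)$ is a function of $(B,\Sigma)$. Hence $\Hb(B\mid Y_1,Z_1)=0$.

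\emph{Step 2: $Q$ determines $Z_1$.} With Eve on edge $0$, the cut $\U$ gives
\[
11+r_+\le8+r_++\tfrac13\Hb(Y_0,Z_0).
\]
So $\Hb(Y_0,Z_0)\ge9$, and $\Hb(Z_0)\ge6$ by (\ref{eq:edge}). Apply Lemma~\ref{lem:causal} to $\partial\U$, and let $\theta=\sum_e\theta_e=\Hb(Q)-R^*\le4$. Then
\[
R^*\le\Hb(Q\mid Z_0)=\Hb(Q)+\Hb(Z_0\mid Q)-\Hb(Z_0)\le R^*+\theta+\tfrac12\theta_0-6 .
\]
As $\theta_0\le\theta\le4$, this forces $\theta_0=\theta=4$. Hence $\theta_1=0$, and Lemma~\ref{lem:causal} gives $\Hb(Z_1\mid Q)=0$. With Step 1 we obtain $\Hb(B\mid Q)=0$, and so $\Hb(B_\pi,D_\pi\mid Q)=0$. Moreover $\Hb(Q)=R^*+4$ equals the total rate of $\partial\U$, which forces $\Hb(D_\pi)=f_\pi$.

\emph{Step 3: $P$ is independent of $Q$.} By (\ref{eq:test}), $\Hb(F)\ge4+r$. Since $F$ is exposed, $\Ib(F;W)=0$. Everything that $a$ receives is part of $Q$, so $F$ is a function of $(Q,P,\Sigma)$. Using $\Hb(Q\mid W)=\theta=4$, we get
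\[
4+r\le\Hb(F\mid W)\le\Hb(Q\mid W)+\Hb(P\mid Q)=4+\Hb(P\mid Q).
\]
As $\Hb(P)\le r$, it follows that $\Ib(P;Q)=0$.

All hypotheses of Lemma~\ref{lem:check} hold, so $f$ is almost entropic. This completes the proof of Theorem~\ref{thm:red}, and with it the proofs of Theorems~\ref{thm:und1} and \ref{thm:und2}.

\end{document}
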